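\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Pl\"unnecke-type Estimates for Product Sets\\ via Sums of Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We reprove Petridis's three theorems on product sets in groups from first
principles. His two non-Abelian Pl\"unnecke-type estimates follow, with
better exponents, from one use of the Cauchy--Schwarz inequality and one
injection. His inequality $|CXB|\leq\alpha|CX|$ is obtained by balancing
loads. The latter proof needs neither induction nor inclusion--exclusion,
but it is not shorter than the best known one.
\end{abstract}

\section{Introduction}

Many arguments in additive combinatorics rely on the principle that one small
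sumset keeps the higher ones small. Its classical form is due to Pl\"unnecke
\cite{Plunnecke} and Ruzsa \cite{Ruzsa1989}. Here and below all sets of group
elements are finite and non-empty.

\begin{theorem}[Pl\"unnecke, Ruzsa]\label{PR}
If $A$ and $B$ lie in an Abelian group and $|A+B|\leq\alpha|A|$, then some
$X\subseteq A$ satisfies $|X+hB|\leq\alpha^h|X|$ for all $h\geq 0$. Moreover
$|kB-lB|\leq\alpha^{k+l}|A|$ for all $k,l\geq0$.
\end{theorem}

The original proofs used layered graphs. Petridis \cite{Petridis} replaced
them by the following theorem, which also allowed him to take a single $X$
for all $h$.

\begin{theorem}[Petridis]\label{Middle}
If $A$ and $B$ lie in a group and $|AB|\leq\alpha|A|$, then some
$X\subseteq A$ satisfies
$$|CXB|\leq\alpha|CX|\qquad\text{for every set } C.$$
\end{theorem}

He chose $X$ to minimise $|XB|/|X|$ and added the elements of $C$ one at a
time. The simplest proof we know is a streamlining of his, which phrases the
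inductive step as the submodularity of $Z\mapsto|ZB|-K|Z|$, where
$K=|XB|/|X|$. Versions of it are usually credited to Reiher and Tao; see the
discussion in \cite{Gowers} and the accounts in \cite{Green,Teravainen}. Nair,
Namayandeh and Zhu \cite{NNZ} recently found an entropic route to
Pl\"unnecke's inequality.

In a general group a bound on $|BB|$ does not control $|BBB|$. Tao \cite{Tao}
showed that it does once the sets $BbB$ with $b\in B$ are also small. The other
two theorems of \cite{Petridis} make this explicit and extend it to a pair of
sets.

\begin{theorem}[Petridis]\label{OneSet}
If $B$ lies in a group, $|BB|\leq\alpha|B|$, and $|BbB|\leq\beta|B|$ for every
$b\in B$, then
$$|B^h|\leq\alpha^{8h-17}\beta^{h-2}|B|\qquad(h>2).$$
\end{theorem}

\begin{theorem}[Petridis]\label{TwoSets}
Assume that $A$ and $B$ lie in a group and satisfy
\begin{equation}\label{hyp}
|AB|\leq\alpha|A|,\qquad \max_{b\in B}|AbB|\leq\beta|A|,\qquad |A|\leq\gamma|B|.
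\end{equation}
Then some $S\subseteq A$ satisfies
$$|SB^h|\leq\alpha^{8h-9}\beta^{h-1}\gamma^{4h-5}|S|\qquad(h>1).$$
\end{theorem}

Each of these is proved in \cite{Petridis} by combining Theorem \ref{Middle}
with Ruzsa's covering lemma and a long chain of Ruzsa triangle inequalities.

In Section \ref{sec:triple} we prove Theorem \ref{Middle} by minimising a sum
of squares, and in Section \ref{sec:PR} we recall how Theorem \ref{PR}
follows. In Section \ref{sec:CBB}, which is independent of both, we prove the
following estimate by a direct count.

\begin{theorem}\label{CBB}
If $A$ and $B$ lie in a group and satisfy \eqref{hyp}, then
$$|CBB|\leq\alpha^2\beta\gamma\,|CB|\qquad\text{for every set } C.$$
\end{theorem}

In Section \ref{sec:higher} we iterate it to obtain Theorems \ref{OneSet} and
\ref{TwoSets} in the stronger forms
$$|B^h|\leq\alpha^{2h-3}\beta^{h-2}|B|\qquad\text{and}\qquad
|AB^h|\leq\alpha^{2h-1}(\beta\gamma)^{h-1}|A|.$$
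In particular there is no need to pass to a subset of $A$. We have not found
Theorem \ref{CBB} or these bounds in the literature.

The gain in simplicity differs between the three theorems. For Theorems
\ref{OneSet} and \ref{TwoSets} the argument is much shorter than any other we
know: the extremal subset, Theorem \ref{Middle} and the covering lemma all
disappear, and a single injection replaces the chain of triangle inequalities.
For Theorem \ref{Middle}, the central tool of \cite{Petridis}, we achieve
less. Our proof has no induction, no inclusion--exclusion and no comparison of
subsets. However, it uses compactness and is no shorter than the
submodularity proof, so we do not claim that it is strictly simpler.

\section{Triple Products and Balanced Loads}\label{sec:triple}

The plan is to move one unit of mass from every point of $CXB$ into $CX$, in
such a way that no point receives more than $\alpha$.

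Both ingredients have precedents. Balancing loads by least squares is a
standard device in optimisation \cite{Hajek,BHR}, and flows have been used to
study sumsets from \cite{Plunnecke} to \cite[Appendix A]{NNZ}. Assigning a point
to the first translate that contains it is Petridis's idea.

\begin{proof}[Proof of Theorem \ref{Middle}]
Let each $y\in AB$ divide one unit of mass among the points $x\in A$ with
$y\in xB$. Write $m(y,x)\geq0$ for the amount that $y$ sends to $x$, and call
$\sum_y m(y,x)$ the \emph{load} of $x$. By compactness we may choose $m$ to
minimise the sum of the squares of the loads. Let $K$ be the least load and
let $X$ be the set of points with load $K$. The loads add up to $|AB|$, so
$K\leq\alpha$.

Every $y\in XB$ sends all its mass to $X$. For if it sent some to a point of
load $L>K$, it could redirect a small amount $\varepsilon$ of this to $X$,
lowering the sum of squares by $2\varepsilon(L-K-\varepsilon)>0$.

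Now order $C$. For each $z\in CXB$ take the first $c$ with $z\in cXB$, and let
$z$ send $m(c^{-1}z,x)$ to $cx$ for each $x\in X$. In total $z$ sends one unit.
If a positive amount reaches $w=cx$, then $z\in wB$. Hence $c$ is also the
first element with $w\in cX$, since $w\in c'X$ implies $z\in c'XB$. So $c$ and
$x$ depend only on $w$, and $w$ receives at most $\sum_y m(y,x)=K$. Therefore
$|CXB|\leq K|CX|\leq\alpha|CX|$.
\end{proof}

The proof also gives the more precise \cite[Proposition 2.1]{Petridis}, in which
the set is prescribed. Suppose that $|ZB|/|Z|\geq|AB|/|A|$ for all
$Z\subseteq A$. The mass received by $X$ is exactly the mass sent by $XB$, so
$K=|XB|/|X|\geq|AB|/|A|$. The least load is then at least the average load.
Thus all loads are equal, $X=A$, and $|CAB|\leq|CA|\,|AB|/|A|$ for every $C$.

\section{The Pl\"unnecke--Ruzsa Inequalities}\label{sec:PR}

For completeness we include Petridis's deduction of the Abelian estimates. The
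injection in it is Ruzsa's \cite{Ruzsa1978}.

\begin{proof}[Proof of Theorem \ref{PR}]
Take $X$ from Theorem \ref{Middle}. With $C=(h-1)B$, where $0B=\{0\}$,
commutativity gives $|X+hB|\leq\alpha|X+(h-1)B|$ for $h\geq1$. Hence
$|X+hB|\leq\alpha^h|X|$.

For each $d\in kB-lB$ fix $u_d\in kB$ and $v_d\in lB$ with $d=u_d-v_d$. The
pair $(x+u_d,\,x+v_d)$ determines $d$ and then $x$. Letting $x$ range over $X$
we get
$$|X|\,|kB-lB|\leq|X+kB|\,|X+lB|\leq\alpha^{k+l}|X|\,|A|.\qedhere$$
\end{proof}

\section{The Non-Abelian Setting: Proof of Theorem \ref{CBB}}\label{sec:CBB}

The obstacle to bounding $|CBB|$ is that the hypothesis allows only one middle
factor at a time. In \cite{Petridis} this is met by covering all the middle
factors with a few translates. We instead find a single translate $At$ that
accounts for a good proportion of the products, and count only those.

Such a translate comes from the usual Cauchy--Schwarz bound for multiplicative
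energy. Statistical substitutes for covering appear, for other purposes, in work
of Sanders \cite{Sanders}. The count itself adapts the injection from the
previous section.

\begin{proposition}\label{count}
For any sets $A$, $B$ and $C$ in a group there is $t\in B$ such that
$$|A|^2\,|B|\,|CBB|\leq|AB|^2\,|AtB|\,|CB|.$$
\end{proposition}

\begin{proof}
Put $P=CBB$. For each $z\in P$ fix a factorisation $z=c_zb_zd_z$ with
$c_z\in C$ and $b_z,d_z\in B$.

The map $(a,z)\mapsto ab_z$ sends $A\times P$ into $AB$. By the
Cauchy--Schwarz inequality, the equation $ab_z=a'b_{z'}$ has at least
$|A|^2|P|^2/|AB|$ solutions with $a,a'\in A$ and $z,z'\in P$. Fix a value of
$z'$ occurring in the most solutions, and put $t=b_{z'}$. Since $a'$ is
determined by the other variables, the set
$$Q=\{(a,z)\in A\times P: ab_z\in At\}$$
has at least $|A|^2|P|/|AB|$ elements.

Consider the map
$$Q\times B\longrightarrow CB\times AB\times AtB,\qquad
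(a,z,b)\longmapsto(c_zb,\ ab,\ ab_zd_z).$$
The image determines $z$, because
$$(c_zb)(ab)^{-1}(ab_zd_z)=z.$$
Once $z$ is known, the first coordinate gives $b$ and the second gives $a$. So
the map is injective, and
$$\frac{|A|^2|P|}{|AB|}\,|B|\leq|Q|\,|B|\leq|CB|\,|AB|\,|AtB|.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{CBB}]
By Proposition \ref{count} and \eqref{hyp},
$$\frac{|CBB|}{|CB|}\leq\left(\frac{|AB|}{|A|}\right)^2
\frac{|AtB|}{|A|}\,\frac{|A|}{|B|}\leq\alpha^2\beta\gamma.\qedhere$$
\end{proof}

The standard example shows that the exponent of $\beta$ cannot be lowered.
Take $A=B=C=H\cup\{x\}$ in the free product of a large finite group $H$ with an
infinite cyclic group $\langle x\rangle$. Then \eqref{hyp} holds with
$\alpha=3$, $\beta=|B|$ and $\gamma=1$. On the other hand
$|BBB|\geq|HxH|=(\beta-1)^2$ and $|BB|\leq3\beta$.

\section{The Non-Abelian Setting: Higher Products}\label{sec:higher}

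Since Theorem \ref{CBB} holds for every $C$, it can be iterated directly.

\begin{corollary}\label{iterate}
If $A$ and $B$ satisfy \eqref{hyp}, then for every set $S$ in the group and
every $h\geq1$,
$$|SB^h|\leq(\alpha^2\beta\gamma)^{h-1}|SB|.$$
\end{corollary}

\begin{proof}
For $2\leq j\leq h$, Theorem \ref{CBB} with $C=SB^{j-2}$ gives
$|SB^j|\leq\alpha^2\beta\gamma\,|SB^{j-1}|$. Multiply these inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{OneSet}]
The hypotheses give \eqref{hyp} with $A=B$ and $\gamma=1$. Corollary
\ref{iterate}, with $S=B$ and $h-1$ in place of $h$, yields
$$|B^h|\leq(\alpha^2\beta)^{h-2}|BB|\leq\alpha^{2h-3}\beta^{h-2}|B|.$$
This implies the theorem, as $\alpha\geq1$ and $2h-3\leq8h-17$ for $h\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TwoSets}]
Take $S=A$, or any other $S\subseteq A$ with $|SB|\leq\alpha|S|$. Corollary
\ref{iterate} yields
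$$|SB^h|\leq\alpha^{2h-1}(\beta\gamma)^{h-1}|S|.$$
The bound to be proved equals this one multiplied by
$(\alpha^2\gamma)^{3h-4}$. That factor is at least $1$ for $h\geq2$, because
$\alpha\geq1$ and the inequalities $|B|\leq|AB|\leq\alpha\gamma|B|$ force
$\alpha\gamma\geq1$.
\end{proof}

\end{document}
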